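\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}{Definition}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{A Short Proof that the Spatial Brownian Trace\\ Has the Capacities of a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pemantle, Peres and Shapiro proved that in dimension $d\ge3$ the capacities of the Brownian trace and of the unit square are almost surely comparable, simultaneously for all decreasing kernels. We give a two-page proof from first principles, which also compares the energy of occupation measure with that of Lebesgue measure.

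The main step is a strong law for the pairs of times at which the path is close to itself. We split these pairs according to their time lag. Long lags have negligible expectation, and short lags contribute an integral of small, bounded variables with a short range of dependence. No four-point integral is needed, and neither are Wiener sausages, Fourier analysis or a dyadic formula for energy.

The method also gives the companion theorems for the planar trace and the zero set.
\end{abstract}

\noindent{\bf Keywords:} Brownian motion, capacity-equivalence, correlation integral, covering number.

\section{Introduction and main results}

A Brownian path in space and a square both have Hausdorff dimension two. Hausdorff measure tells them apart, since the correct gauge for the path is $r^2\log\log(1/r)$ (Ciesielski and Taylor \cite{CT}). Pemantle, Peres and Shapiro \cite{PPS} discovered that capacity does not, even if the kernel is chosen after the path has been seen. The purpose of this note is to give a short proof of their theorem.

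By a {\bf kernel} we mean any nonincreasing function $f:[0,\infty)\to[0,\infty]$. The {\bf energy} of a Borel probability measure $\nu$ and the {\bf capacity} of a compact set $\Lambda$ in Euclidean space are
\[
\En_f(\nu)=\iint f(|x-y|)\,d\nu(x)\,d\nu(y),
\qquad
\Cp_f(\Lambda)=\sup_{\nu(\Lambda)=1}\frac1{\En_f(\nu)},
\]
where $1/0=\infty$ and $1/\infty=0$. The following notion is due to Pemantle and Peres \cite{PP}.

\begin{dfn}
Two sets are {\bf capacity-equivalent} if the capacity of each is at most a constant times the capacity of the other, with one constant serving for all kernels.
\end{dfn}

Let $B$ be standard Brownian motion in $\R^d$, started at $0$. Its {\bf occupation measure} $\mu$ is the image under $B$ of Lebesgue measure on $[0,1]$. Write $m$ for Lebesgue measure on $[0,1]^2$.

\begin{thm}[Pemantle, Peres and Shapiro]\label{thm:main}
Let $d\ge3$. Almost surely there are random $C_1,C_2\in(0,\infty)$ such that, for every kernel $f$,
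\begin{equation}\label{eq:main}
C_1\Cp_f([0,1]^2)\;\le\;\frac1{\En_f(\mu)}\;\le\;\Cp_f(B[0,1])\;\le\;\frac{C_2}{\En_f(m)}\;\le\;C_2\Cp_f([0,1]^2).
\end{equation}
In particular, $B[0,1]$ and $[0,1]^2$ are capacity-equivalent, and $\En_f(\mu)$ is comparable to $\En_f(m)$ uniformly in $f$.
\end{thm}

The second and fourth inequalities in (\ref{eq:main}) hold by definition. We derive the other two from one deterministic lemma, applied twice with the roles of the trace and the square exchanged. The lemma involves the {\bf covering number} $N_\Lambda(r)$, which is the least number of closed sets of diameter at most $r$ that cover $\Lambda$, and the {\bf correlation integral}
\[
F_\nu(r)=(\nu\times\nu)\{(x,y):|x-y|\le r\}.
\]
Its main probabilistic input is the next result, a sharp-cutoff form of \cite[Theorem 1.5]{PPS}.

\begin{thm}[A strong law for close pairs]\label{thm:sl}
Let $d\ge3$. Almost surely,
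\[
\frac{F_\mu(r)}{r^2}\longrightarrow\frac2{d-2}\qquad\text{as } r\downarrow0 .
\]
\end{thm}

The proof in \cite{PPS} has three ingredients: a dyadic representation of energy from \cite{PP}, strong laws for the volume of the Wiener sausage, and a strong law for a Gaussian smoothing of $F_\mu$. The last takes most of the work. The second moment is expanded into three four-point Gaussian integrals, one of which must be evaluated accurately enough to cancel the squared mean. Rosen \cite{Rosen} later extended the theory to ranges of L\'evy processes and their intersections. Recently Troscheit \cite{Tro} proved almost sure concentration of the correlation integral for planar Brownian images of Frostman measures of dimension less than one. He uses independence to discard disjoint time intervals, and a four-point estimate to treat overlapping ones.

The point of our proof is that overlapping intervals need not be analysed. We estimate the fluctuations of $F_\mu(r)$ in $L^1$ rather than $L^2$, so time lags longer than $r^{3/2}$ can be removed by a first moment bound. After that, the trivial bound on covariances is good enough.

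The individual devices are old. The Cauchy--Schwarz bound (\ref{eq:cs}) is used in \cite{PPS}, where it is traced to Carleson \cite{Car}, and the scheme of proving the strong law along a subsequence and interpolating is also that of \cite{PPS}. Computing energies from distribution functions and covering a path by successive exit times are textbook techniques. Truncation to a finite time lag is familiar from the Kesten--Spitzer--Whitman theorem on the range of a random walk \cite[Section 4]{Sp}; see \cite{BK} for a strong law for the self-intersections of transient walks. Those results concern long times. Brownian scaling turns a long-time strong law only into convergence in probability as $r\downarrow0$, which is why a rate is needed here.

Sections \ref{sec:ub}--\ref{sec:sl} contain the complete proofs of Theorems \ref{thm:main} and \ref{thm:sl}.

\subsection{The plane and the zero set}

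In Section \ref{sec:more}, which is not needed for Theorem \ref{thm:main}, we recover by the same method the two other capacity comparisons of \cite{PPS} (Theorems 1.2 and 1.6 there). Put $\widetilde f(r)=f(r)\log^+(1/r)$, with $0\cdot\infty=0$; the positive part makes $\widetilde f$ a kernel.

\begin{thm}\label{thm:plane}
Let $d=2$. Almost surely, $\Cp_f(B[0,1])$, $1/\En_f(\mu)$ and $\Cp_{\widetilde f}([0,1]^2)$ are comparable, uniformly in $f$.
\end{thm}

\begin{thm}\label{thm:zero}
Let $d=1$. Almost surely, $Z=\{t\in[0,1]:B_t=0\}$ is capacity-equivalent to the Cantor set $K=\{\sum_{n\ge1}b_n4^{-n}:b_n\in\{0,3\}\}$.
\end{thm}

\section{The upper bound on capacity}\label{sec:ub}

We begin with the deterministic lemma. The set and the measure in it may lie in spaces of different dimensions. All $O(\cdot)$ estimates refer to $r\downarrow0$, and their constants may be random.

\begin{lem}\label{lem:comp}
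Let $\Lambda$ be a nonempty compact set and $\lambda$ a probability measure such that $N_\Lambda(r)F_\lambda(r)=O(1)$. Then there is $C\in(0,\infty)$ with
\[
\Cp_f(\Lambda)\le C/\En_f(\lambda)\qquad\text{for every kernel } f.
\]
\end{lem}

\begin{proof}
Put $C=\sup_{r>0}N_\Lambda(r)F_\lambda(r)$, which is finite because $N_\Lambda$ is nonincreasing and $F_\lambda\le1$. Let $\nu$ be a probability measure on $\Lambda$. Partition $\Lambda$ into $N_\Lambda(r)$ Borel sets $A_i$ of diameter at most $r$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
F_\nu(r)\ge\sum_i\nu(A_i)^2\ge\frac1{N_\Lambda(r)} ,
\end{equation}
so $F_\lambda(r)\le CF_\nu(r)$ for all $r>0$. Now for finite measures $\alpha,\beta$ on $[0,\infty)$ and any kernel $f$,
\begin{equation}\label{eq:layer}
\alpha[0,r]\le C\beta[0,r]\ \text{ for all } r>0
\qquad\Longrightarrow\qquad
\int f\,d\alpha\le C\int f\,d\beta .
\end{equation}
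Indeed, each nonempty set $\{f>t\}$ is a monotone limit of intervals $[0,r]$, so $\alpha\{f>t\}\le C\beta\{f>t\}$, and we integrate over $t>0$. Applying (\ref{eq:layer}) to the laws of $|x-y|$ under $\lambda\times\lambda$ and $\nu\times\nu$ gives $\En_f(\lambda)\le C\En_f(\nu)$, as required.
\end{proof}

\begin{lem}\label{lem:cover}
Almost surely, $N_{B[0,1]}(r)=O(r^{-2})$.
\end{lem}

\begin{proof}
Let $\tau=\inf\{t:|B_t|>1\}$. Since $\tau>0$, there is a positive integer $a$ with $(\E e^{-\tau})^a\le e^{-2}$. Given $n\ge1$, set $\tau_0=0$ and $\tau_{j+1}=\inf\{t>\tau_j:|B_t-B_{\tau_j}|>1/n\}$. By the strong Markov property and scaling, the variables $n^2(\tau_{j+1}-\tau_j)$ are independent copies of $\tau$. Hence
\[
\Pb(\tau_{an^2}\le1)\le e^{n^2}\,\E\exp(-n^2\tau_{an^2})=e^{n^2}(\E e^{-\tau})^{an^2}\le e^{-n^2}.
\]
By Borel--Cantelli, almost surely for all large $n$ the trace is covered by the $an^2$ closed balls of radius $1/n$ centred at $B_{\tau_j}$, $0\le j<an^2$. Take $n=\lceil2/r\rceil$.
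\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bound]
We have $F_m(r)\le\pi r^2$. By Lemma \ref{lem:cover}, almost surely Lemma \ref{lem:comp} applies to $\Lambda=B[0,1]$ and $\lambda=m$. This is the third inequality in (\ref{eq:main}).
\end{proof}

\section{The lower bound on capacity}\label{sec:lb}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bound]
We have $N_{[0,1]^2}(r)\le\lceil\sqrt2/r\rceil^2$. By Theorem \ref{thm:sl}, almost surely Lemma \ref{lem:comp} applies to $\Lambda=[0,1]^2$ and $\lambda=\mu$. This is the first inequality in (\ref{eq:main}).
\end{proof}

\noindent{\sc Remark:} The hypothesis of Lemma \ref{lem:comp} does not mention a kernel. Thus in both bounds, neither the constant nor the exceptional null set depends on $f$.

\section{Proof of the strong law (Theorem \ref{thm:sl})}\label{sec:sl}

\subsection{Moment estimates}

The first three coordinates of $B_u$ have joint density at most $(2\pi u)^{-3/2}$. So for every $d\ge3$,
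\begin{equation}\label{eq:ball}
\Pb(|B_u|\le r)\le r^3u^{-3/2}.
\end{equation}
By the definition of $\mu$,
\begin{equation}\label{eq:F}
F_\mu(r)=2\int_0^1\!\!\int_s^1\one\{|B_t-B_s|\le r\}\,dt\,ds .
\end{equation}
Take expectations and put $t-s=r^2v$. By scaling and monotone convergence, as $r\downarrow0$,
\begin{equation}\label{eq:mean}
\frac{\E F_\mu(r)}{r^2}
=2\int_0^\infty(1-r^2v)^+\,\Pb\bigl(v|B_1|^2\le1\bigr)\,dv
\;\longrightarrow\;2\,\E|B_1|^{-2}=\frac2{d-2}.
\end{equation}

\begin{prop}\label{prop:dev}
For all $r>0$ we have $\E\,|F_\mu(r)-\E F_\mu(r)|\le11\,r^{9/4}$.
\end{prop}

\begin{proof}
Fix $h>0$ and write $F_\mu(r)=2(X+W)$, where $X$ and $W$ are the parts of the integral in (\ref{eq:F}) with $t-s\le h$ and $t-s>h$ respectively. By (\ref{eq:ball}),
\[
\E W\le\int_h^\infty r^3u^{-3/2}\,du=2r^3h^{-1/2}.
\]
Next, $X=\int_0^1Y_s\,ds$, where
\[
Y_s=\int_s^{(s+h)\wedge1}\one\{|B_t-B_s|\le r\}\,dt .
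\]
The variable $Y_s$ lies in $[0,h]$ and depends only on the increments of $B$ in $[s,s+h]$. Therefore $\Cov(Y_s,Y_{s'})$ is always at most $h^2$, and it vanishes when $|s-s'|\ge h$. Integrating over $s$ and $s'$ gives $\Var X\le2h^3$. Since $W\ge0$,
\begin{equation}\label{eq:split}
\E\,|F_\mu(r)-\E F_\mu(r)|\le2\sqrt{\Var X}+4\,\E W .
\end{equation}
The right side is at most $3h^{3/2}+8r^3h^{-1/2}$. Choose $h=r^{3/2}$.
\end{proof}

\subsection{Almost-sure convergence}

Let $r_k=k^{-5}$. By Proposition \ref{prop:dev},
\[
\E\sum_{k\ge1}\frac{|F_\mu(r_k)-\E F_\mu(r_k)|}{r_k^2}\le11\sum_{k\ge1}k^{-5/4}<\infty .
\]
So the terms of the random series tend to zero almost surely, and (\ref{eq:mean}) yields $F_\mu(r_k)/r_k^2\to2/(d-2)$. As $F_\mu$ is nondecreasing and $r_{k+1}/r_k\to1$, the same limit holds as $r\downarrow0$. This completes the proofs of Theorems \ref{thm:sl} and \ref{thm:main}. \qed

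\section{The companion theorems}\label{sec:more}

\subsection{The planar trace}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
For $r\le1/e$ write $L=\log(1/r)$. We show that almost surely
\begin{equation}\label{eq:plane}
N_{B[0,1]}(r)=O\bigl(1/(r^2L)\bigr)\qquad\text{and}\qquad F_\mu(r)=O(r^2L).
\end{equation}

{\bf Covering.} The first moment bound below is the sojourn-time argument of Pruitt and Taylor \cite{PT}. Tile the plane by closed squares $Q$ of diameter $r$. Let $\tau_Q$ be the hitting time of $Q$, and let $M=\#\{Q:\tau_Q\le r\}$. From any starting point in $Q$, the expected time spent in $Q$ up to time $r$ is at least
\[
\int_{r^2}^{r}\frac{r^2}2\cdot\frac{e^{-1/2}}{2\pi u}\,du=c\,r^2L ,
\]
with $c>0$ an absolute constant. The expected times spent in the squares up to time $2r$ sum to $2r$. The strong Markov property at each $\tau_Q$ therefore gives $\E_xM\le b:=2/(crL)$ for every starting point $x$. Since $M^2\le2\sum_{Q,Q'}\one\{\tau_Q\le\tau_{Q'}\le r\}$, it also gives $\E M^2\le2b^2$.

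Now take $r=1/n$ and cut $[0,1]$ into $n$ equal intervals. Cover each piece of the path using the tiling translated to its initial point. This bounds $N_{B[0,1]}(r)$ by a sum of $n$ independent copies of $M$. By Chebyshev's inequality, the sum exceeds $2nb=4/(cr^2L)$ with probability at most $2/n$. Borel--Cantelli along $n=2^k$ and monotonicity prove the first half of (\ref{eq:plane}).

{\bf Close pairs.} In the plane, $\Pb(|x+B_u|\le r)\le\min(1,r^2/u)$ for all $x$. So from any starting point, the expected time spent in a disc of radius $r$ up to time $1$ is at most $3r^2L$. Hence $\E F_\mu(r)\le6r^2L$. Define $X$, $W$ and $Y_s$ as in Proposition \ref{prop:dev}, now with $h=1/L$. Ordering the two times in $Y_s^2$ and applying the Markov property at the earlier one (Kac's moment argument) gives $\E Y_s^2\le2(3r^2L)^2$. Thus
\[
\Var X\le2h\cdot2(3r^2L)^2=36r^4L,\qquad \E W\le\int_h^1\frac{r^2}u\,du=r^2\log L\le r^2\sqrt L .
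\]
By (\ref{eq:split}), $\E|F_\mu(r)-\E F_\mu(r)|/(r^2L)\le16/\sqrt L$. This is summable along $r_k=\exp(-2^k)$, so the second half of (\ref{eq:plane}) holds along that sequence.

To interpolate, let $\rho\le r$ and partition the plane into squares of diameter $\rho$. Each is within distance $r$ of at most $C(r/\rho)^2$ squares, with $C$ absolute. Since $2\mu(Q)\mu(Q')\le\mu(Q)^2+\mu(Q')^2$,
\[
F_\mu(r)\le C(r/\rho)^2\sum_Q\mu(Q)^2\le C(r/\rho)^2F_\mu(\rho).
\]
(This is a rough analogue of the monotonicity in \cite[Lemma 5.3]{PPS}.) For $r_{k+1}\le r\le r_k$ take $\rho=r_{k+1}$. Then $\log(1/\rho)\le2L$, and (\ref{eq:plane}) follows.

{\bf Conclusion.} By (\ref{eq:plane}) and Lemma \ref{lem:comp}, $\Cp_f(B[0,1])$ is comparable to $1/\En_f(\mu)$. Likewise $\Cp_{\widetilde f}([0,1]^2)$ is comparable to $1/\En_{\widetilde f}(m)$. By (\ref{eq:plane}) and (\ref{eq:cs}), $F_\mu(r)$ is comparable to $\int_0^{r}s\log^+(1/s)\,ds$ for small $r$, and hence for all $r>0$. Also $F_m(r)$ is comparable to $\int_0^{r\wedge1}s\,ds$. So by (\ref{eq:layer}), both $\En_f(\mu)$ and $\En_{\widetilde f}(m)$ are comparable to $\int_0^1\widetilde f(s)\,s\,ds$. None of the constants depends on $f$.
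\end{proof}

\subsection{The zero set}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Let $\ell(t)$ be the local time at zero, normalized to have the law of $|B_t|$ for each $t$, and let $T_u=\inf\{t:\ell(t)>u\}$. We use three classical facts \cite[Chapter VI]{RY}: $T$ is a stable subordinator of index $1/2$; the closure of its range is the zero set of $B$; and the measure $d\ell$ is the image of Lebesgue measure under $T$.

Give the line the metric $|x-y|^{1/4}$. In this metric $T$ scales like Brownian motion: multiplying time by $c$ multiplies distances by $\sqrt c$, in law. It also satisfies (\ref{eq:ball}), because $\E|B_1|^{3/2}\le1$ and so
\[
\Pb(T_u^{1/4}\le r)\le\Pb(\ell(r^4)\ge u)=\Pb(r^2|B_1|\ge u)\le r^3u^{-3/2}.
\]
Apart from the value of the limit in (\ref{eq:mean}), which is finite by (\ref{eq:ball}), the proofs of Lemma \ref{lem:cover} and Theorem \ref{thm:sl} used only scaling, (\ref{eq:ball}), right-continuity, and stationary independent increments. They therefore apply to $T$ on the time interval $[0,1]$, and by scaling on $[0,k]$ for every integer $k\ge1$. Take $k>\ell(1)$ and return to the usual metric. With $\lambda$ denoting the probability measure $d\ell/\ell(1)$ on $Z$, we obtain almost surely
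\[
N_Z(r)=O(r^{-1/2}),\qquad F_\lambda(r)=O(r^{1/2}).
\]
Let $\kappa$ be the measure on $K$ under which the digits $b_n$ are independent and uniform. Then $N_K(4^{-n})\le2^n$ and $F_\kappa(4^{-n})=2^{-n}$, so $K$ and $\kappa$ obey the same two bounds. Apply Lemma \ref{lem:comp} to $(Z,\kappa)$ and to $(K,\lambda)$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The strong law in \cite{PPS} is stated for $S_\sigma=\iint e^{-|x-y|^2/2\sigma^2}d\mu(x)\,d\mu(y)$. For $d\ge3$ it follows from Theorem \ref{thm:sl}, constant included. Indeed $\sup_rF_\mu(r)/r^2<\infty$ almost surely, so by dominated convergence
\[
\frac{S_\sigma}{\sigma^2}=\int_0^\infty\frac{F_\mu(\sigma v)}{(\sigma v)^2}\,v^3e^{-v^2/2}\,dv\longrightarrow\frac4{d-2}\qquad\text{as }\sigma\downarrow0 .
\]
Similarly, Theorem \ref{thm:sl} and (\ref{eq:layer}) give the energy estimate in the form of \cite[Theorem 1.4]{PPS}, namely $\En_f(\mu)\le C(\omega)\int_0^1f(r)\,r\,dr$ for all $f$.

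\item The truncation loses precision in the rate of convergence. For $d=3$ the four-point computation in \cite{PPS} bounds the standard deviation of $S_\sigma$ by $O(\sigma^{5/2})$, while Proposition \ref{prop:dev} has the exponent $9/4$. Any exponent greater than $2$ gives the full strength of Theorems \ref{thm:main} and \ref{thm:sl}. The cutoff $h=r^\theta$ achieves this for every $\theta\in(4/3,2)$.
\end{enumerate}

\end{document}
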